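\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[4]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Uniqueness of Positive Bounded Solutions in Arbitrary Exterior-Star Domains and the Sharp Condition at Zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Dirichlet problem for $-\Delta u=f(u)$ outside an arbitrary closed star-shaped set $K\subsetneq\R^d$, where $f$ is continuous, positive on $(0,1)$ and negative on $(1,\infty)$. When $d\geq3$ and $K$ is unbounded, we also assume a weak form of monotonicity of $f$ at $1$. We show that exactly one positive bounded solution tends to $1$ along rays. There is no other positive bounded solution if $\int_0^sf$ is not $O(s^q)$ at zero for any $q>2$. For Lipschitz $f$, this condition can be dropped when $d\leq2$, and it is the optimal condition at zero when $d\geq3$. For $f(s)=s^p(1-s)$, uniqueness holds for all $K$ if and only if $(d-2)p\leq d+2$. These results extend a theorem of Ji and Wu, which requires a uniformly $C^{2,\gamma}$ boundary, $f\in C^{1,\gamma}$ and $f'(0)>0>f'(1)$.
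\end{abstract}

\section{Introduction}

Let $d\geq1$, let $K\subsetneq\R^d$ be a nonempty closed set that is star-shaped about the origin, and put $\Omega:=\R^d\setminus K$. Thus $t\Omega\subset\Omega$ for all $t\geq1$. As in \cite{BG}, such a set $\Omega$ is called exterior-star. This paper concerns the problem
\begin{equation}\label{main}
\begin{cases}
-\Delta u=f(u)\ \ \text{in}\ \ \Omega,\\
u=0\ \ \text{on}\ \ \partial\Omega.
\end{cases}
\end{equation}
We assume neither that $\Omega$ is connected nor that $\partial\Omega$ has any regularity. The reaction is only required to satisfy
\begin{equation}\label{reaction}
f\in C([0,\infty)),\qquad f>0\ \ \text{on}\ \ (0,1),\qquad f<0\ \ \text{on}\ \ (1,\infty),
\end{equation}
and we write $F(s):=\int_0^sf(t)\,dt$. Since $K$ may have irregular points, the boundary condition is taken in the Sobolev sense. Extend the elements of $H^1_0(\Omega)$ by zero and set
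\[
\cH:=\{v\in H^1_\loc(\R^d):\ \zeta v\in H^1_0(\Omega)\ \text{for all}\ \zeta\in C_c^\infty(\R^d)\}.
\]
By a positive bounded solution we mean a function $u\in\cH\cap L^\infty$ that solves the equation in $\mathcal D'(\Omega)$, so that $u\in C^1(\Omega)$, and is positive in $\Omega$. Bounded positive classical solutions that vanish continuously on $\partial\Omega$ are of this kind, as one sees by testing with $\zeta^2(u-\eps)^+$. The two notions agree if $\partial\Omega$ is of class $C^{2,\gamma}$ and $f$ is locally H\"older continuous.

The solutions of \eqref{main} are the equilibria of $\partial_tu=\Delta u+f(u)$ with an absorbing boundary. For smooth $f$ with $f'(0)>0$, the only positive bounded equilibrium in $\R^d$ is $1$ \cite{AW}. Berestycki, Caffarelli and Nirenberg \cite{BCN} obtained uniqueness in Lipschitz epigraphs for Lipschitz reactions that grow at least linearly at $0$ and are nonincreasing near $1$. Berestycki and Graham \cite{BG} treated smooth exterior-star domains for which $K$ has an open set of star centers and is convex at infinity, and asked about the general case. Ji and Wu \cite{JW} answered this question. They proved uniqueness whenever
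\begin{equation}\label{JW}
\begin{gathered}
\Omega\ \text{is connected and uniformly}\ C^{2,\gamma},\\
f\in C^{1,\gamma},\qquad f(0)=0,\qquad f'(0)>0>f'(1).
\end{gathered}
\end{equation}
Ji \cite{Ji} then showed that in uniformly $C^{2,\gamma}$ epigraphs uniqueness holds for $d=2$, even if only $f(s)\geq cs^2$ near $0$, and can fail for $d\geq3$. Rossi and Tough \cite{RT} allow arbitrary boundaries, under a concavity-type condition on $f$ and a bound on $d$. Dai and Qin \cite{DQ} prove Liouville theorems in nonsmooth exterior-star domains for nondecreasing nonlinearities.

Our aim is to determine how much of \eqref{JW} is needed. In some cases we use the condition
\begin{equation}\label{H}
\limsup_{s\to1^-}\ \sup_{s<t<1}\frac{f(t)}{f(s)}\leq1.
\end{equation}
It holds if $f$ is nonincreasing just to the left of $1$, and also if $f(s)\sim c(1-s)^m$ with $c,m>0$. The first theorem requires nothing of $f$ at zero.

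\begin{thm}\label{thm1}
Let $\Omega$ be exterior-star and let $f$ satisfy \eqref{reaction}. If $d\geq3$ and $K$ is unbounded, assume also \eqref{H}. Then \eqref{main} has exactly one positive bounded solution $u=U$ such that
\begin{equation}\label{limit}
\lim_{t\to\infty}u(tx)=1\ \ \text{for every}\ \ x\in\Omega.
\end{equation}
Moreover, $U$ is the largest positive bounded solution, and $x\cdot\nabla U\geq0$ in $\Omega$.
\end{thm}

\begin{thm}\label{thm2}
Under the assumptions of Theorem~\ref{thm1}, problem \eqref{main} has exactly one positive bounded solution in each of the following cases:
\begin{itemize}
\item[\rm(i)] $\limsup_{s\to0^+}F(s)/s^q=\infty$ for every $q>2$;
\item[\rm(ii)] $d\leq2$ and $f$ is Lipschitz on $[0,1]$;
\item[\rm(iii)] $d\geq3$, $f$ is Lipschitz on $[0,1]$, and $f(s)/s^{(d+2)/(d-2)}$ is strictly decreasing on $(0,1)$.
\end{itemize}
\end{thm}

Case (i) contains the uniqueness theorem of \cite{JW}. It also covers reactions that behave near $0$ like $\sqrt s$ or $s/|\log s|^m$. By case (ii), no part of \eqref{JW} beyond Lipschitz continuity of $f$ is needed in the plane. Higher dimensions are different.

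\begin{thm}\label{thm3}
Let $d\geq3$, and let $f$ satisfy \eqref{reaction} and $f(s)=O(s^p)$ as $s\to0^+$ for some $p>1$.
\begin{itemize}
\item[\rm(a)] If $p>\frac{d+2}{d-2}$, then \eqref{main} has at least two positive bounded solutions in the exterior of some ball.
\item[\rm(b)] There is $A=A(d,p)$ such that the following holds in the connected, uniformly smooth exterior-star domain
\[
\Omega=\{(x',x_d)\in\R^{d-1}\times\R:\ |x'|^2>1+A^2x_d^2\}.
\]
For every $\eps\in(0,1)$ there is $\varphi\in C_c^\infty((0,\eps))$, $0\leq\varphi\leq\eps$, such that \eqref{main} with $f+\varphi$ in place of $f$ has at least two positive bounded solutions.
\end{itemize}
\end{thm}

Suppose that $f$ has Lipschitz constant $\Lambda$ on $[0,1]$ and violates (i). Then $f(0)=0$ and $f^2\leq2\Lambda F$ on $[0,1]$, so Theorem~\ref{thm3} applies. Hence, for $d\geq3$ and Lipschitz reactions satisfying \eqref{H}, \emph{the germ of $f$ at zero guarantees uniqueness in all exterior-star domains if and only if it satisfies} (i). In particular, uniqueness can fail when $f(s)=s^p$ near zero with $1<p<1+2/d$, although it then holds in $\R^d$ \cite{AW}. Theorems~\ref{thm2} and \ref{thm3}(a) also settle the standard degenerate model: \emph{for $f(s)=s^p(1-s)$ with $p>0$, uniqueness holds in all exterior-star domains if and only if $(d-2)p\leq d+2$.}

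Two points remain open. We do not know whether \eqref{H} can be removed when $d\geq3$ and $K$ is unbounded, nor whether continuity of $f$ suffices in (ii).

For Theorem~\ref{thm1} we keep the strategy of \cite{JW}, which is to dilate one minimizer and compare it with another by exchanging their difference $h$. Two steps require new arguments. First, we replace the calibration of \cite{AAC,JW} by a discrete version that needs no regularity (Lemma~\ref{envelope}). Second, the comparison in \cite{JW} rests on the bound $F(s+h)-F(s)\geq ch^2$, which fails for degenerate $f$. We show instead that a convex function of $h$ is subharmonic when tested against slowly varying weights (Proposition~\ref{comparison}).

Theorem~\ref{thm2} follows once \eqref{limit} is known for every solution. For (i) we use a lower bound for superharmonic functions in cones, in the spirit of \cite{AS}. For (ii) and (iii) we use moving spheres \cite{LZ,RZ,DQ} with the small-volume principle of \cite{BN}, and a test function from \cite{Fa}. Part (a) of Theorem~\ref{thm3} is the zero-mass argument of \cite{BL}. Part (b) combines compactness by symmetry \cite{Li} with a Hardy-type penalization as in \cite{DF,BDV}.

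Theorems~\ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections~\ref{sec2}, \ref{sec3} and \ref{sec4}, respectively.

\section{The maximal solution and weighted energy comparison}\label{sec2}

In this section we construct $U$, place every solution below a one-sided minimizer, and compare the two.

Functions in $\cH$ and their gradients vanish a.e.\ on $K$. If $\xi\in H^1(\R^d)$ and $0\leq\xi\leq v$ for some $v\in\cH$, then $\xi\in H^1_0(\Omega)$. A \emph{subsolution} is a function $v\in H^1_\loc(\R^d;[0,1])$ with $-\Delta v\leq f(v)$ in all of $\R^d$. Testing with $\zeta^2v$ gives
\begin{equation}\label{cacc}
\int\zeta^2|\nabla v|^2\leq C\int\bigl(v^2|\nabla\zeta|^2+\zeta^2v\bigr),\qquad\zeta\in C_c^\infty(\R^d).
\end{equation}
If $0\leq u\leq1$ solves the equation in $\Omega$, then $1-u(t\,\cdot)$ is subharmonic in $\Omega$ for $t\geq1$. Hence, on any open subset of $\Omega$, it tends to zero as $t\to\infty$ pointwise, locally in measure or locally uniformly as soon as it does so in one of these senses.

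\begin{lem}\label{basic}
Let $u$ be a positive bounded solution.
\begin{itemize}
\item[\rm(a)] We have $u\leq1$, and $u$ is a subsolution.
\item[\rm(b)] Let $G\Subset\Omega$ be open and let $g$ be continuous with $g<f$ on $(0,1)$. Suppose that $\phi\in C(\overline G;[0,1))$ satisfies $-\Delta\phi=g(\phi)$ in $G$ and $\phi=0$ on $\partial G$. If $\phi\leq u(\kappa\,\cdot)$ in $G$ for one $\kappa\geq1$, then this holds for all $\kappa\geq1$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Suppose that $1<s<\sup u$ and put $q:=(u-s)^+$. There is $c>0$ with $f(u)\leq-cq$ on $\{q>0\}$. Testing with $\zeta^2q$ gives $c\int\zeta^2q^2\leq\int q^2|\nabla\zeta|^2$. By approximation we may take $\zeta=e^{-\sigma|x|}$ with $\sigma^2<c$, which forces $q=0$, a contradiction. For the second claim, test with $\zeta\min\{1,u/\eps\}$, where $0\leq\zeta\in C_c^\infty(\R^d)$, drop the nonnegative term containing $|\nabla u|^2$, and let $\eps\to0$.

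(b) The set of such $\kappa$ is closed in $[1,\infty)$. Let $\kappa$ belong to it, and suppose that $\phi(x_0)=u(\kappa x_0)$ for some $x_0\in\overline G$. This value lies in $(0,1)$, so $x_0\in G$ and $-\Delta(u(\kappa\,\cdot)-\phi)>0$ near $x_0$. That is impossible at a minimum point. The inequality is therefore strict on $\overline G$, and the set is also open.
\end{proof}

For $a>0$ and a ball $B$, let
\[
E_a(v;B):=\int_B\Bigl(\frac12|\nabla v|^2-aF(v)\Bigr).
\]
Let $v\in\cH$ take values in $[0,1]$. We call $v$ an \emph{$E_a$-superminimizer} if $E_a(v+\xi;B)\geq E_a(v;B)$ for every ball $B$ and every $\xi\in H^1_0(\Omega)$ supported in $B$ with $0\leq\xi\leq1-v$. We call it an \emph{$E_a$-subminimizer} if $E_a(v-\xi;B)\geq E_a(v;B)$ for all such $\xi$ with $0\leq\xi\leq v$ instead. Taking $\xi=t\zeta^2v$ and $t\to0$ shows that subminimizers satisfy \eqref{cacc}.

\begin{lem}\label{existence}
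Assume only \eqref{reaction}. There is a positive bounded solution $U$ that satisfies \eqref{limit} and lies below every other such solution. It is an $E_1$-superminimizer, and
\begin{equation}\label{poincare}
\int\bigl(F(1)-F(U)\bigr)\xi^2\leq4\int|\nabla\xi|^2,\qquad\xi\in H^1_0(\Omega).
\end{equation}
\end{lem}

\begin{proof}
Exhaust $\Omega$ by smooth open sets $\Omega_n\Subset\Omega$. Put $f_n:=(f-1/n)^+$ on $[0,\infty)$ and $f_n:=f_n(0)$ on $(-\infty,0)$, and let $F_n(s):=\int_0^sf_n$. Then $f_n=0$ on $[s_n,\infty)$ for some $s_n\in(0,1)$. Let $m_n$ minimize $\int_{\Omega_n}(\frac12|\nabla m|^2-F_n(m))$ in $H^1_0(\Omega_n)$. Then $m_n\in C(\overline{\Omega_n})$ solves $-\Delta m_n=f_n(m_n)$, and $0\leq m_n\leq s_n$ by the maximum principle.

The $m_n$ satisfy \eqref{cacc} uniformly. A subsequence therefore converges weakly in $H^1_\loc(\R^d)$ and a.e.\ to some $U\in\cH$ with $0\leq U\leq1$ and $-\Delta U=f(U)$ in $\Omega$. For $\xi\in C_c^\infty(\Omega)$ and large $n$,
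\[
\int\Bigl(\nabla m_n\cdot\nabla\xi+\frac12|\nabla\xi|^2-F_n(m_n+\xi)+F_n(m_n)\Bigr)\geq0.
\]
The $F_n$ converge locally uniformly to a Lipschitz function that equals $F$ on $[0,1]$. Passing to the limit and then using density, we find that $U$ is an $E_1$-superminimizer.

We prove \eqref{poincare} by Maz'ya's truncation method \cite{Ma}. It suffices to consider Lipschitz $\xi\geq0$ with compact support in $\Omega$. For $t>0$, comparing $U$ with $\max\{U,\min\{1,\xi/t-1\}\}$ gives
\[
\int_{\{\xi\geq2t\}}\bigl(F(1)-F(U)\bigr)\leq\frac1{2t^2}\int_{\{t<\xi<2t\}}|\nabla\xi|^2.
\]
Multiplying by $8t$ and integrating in $t$ yields \eqref{poincare}, with the constant $4\log2$.

For $\psi\in C_c^\infty(\Omega)$ and $t\geq1$, the choice $\xi=\psi(\cdot/t)$ gives
\[
\int\bigl(F(1)-F(U(tx))\bigr)\psi(x)^2\,dx=O(t^{-2}).
\]
So $U$ satisfies \eqref{limit}. Each ray $\{tx:t\geq1\}$ with $x\in\Omega$ stays in one component of $\Omega$, so $U>0$ in $\Omega$ by the strong maximum principle.

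Finally, let $u$ be a positive bounded solution satisfying \eqref{limit}. Then $u(\kappa\,\cdot)\geq s_n\geq m_n$ in $\Omega_n$ for large $\kappa$. Lemma~\ref{basic}(b) gives $m_n\leq u$, and hence $U\leq u$.
\end{proof}

\begin{lem}\label{envelope}
Every positive bounded solution $v$ lies below an $E_1$-subminimizer.
\end{lem}

\begin{proof}
Write $v_\tau(x):=v(e^{-\tau}x)$, where $\tau\geq0$ is always rational. Each $v_\tau$ belongs to $\cH$ and is a subsolution, because $f\geq0$ on $[0,1]$. By Kato's inequality, finite maxima of subsolutions are subsolutions. Using \eqref{cacc} to pass to the increasing limit, we see that $W:=\sup_\tau v_\tau$ is a subsolution in $\cH$. The dilates $W_\tau$ are also subsolutions in $\cH$, and they are nonincreasing in $\tau$.

Their limit $W_\infty$ belongs to $\cH$ by \eqref{cacc}. It is dilation invariant, and it is subharmonic in $\R^d$ since $-\Delta W_\tau\leq Ce^{-2\tau}$. Testing with $\zeta W_\infty$ for radial $\zeta\geq0$ gives $\int\zeta|\nabla W_\infty|^2\leq0$, so $W_\infty$ is constant. If this constant is positive, then $1\in\cH$, and $1$ is the required subminimizer. Otherwise \eqref{cacc} gives
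\begin{equation}\label{Wzero}
W_\tau\to0\ \ \text{in}\ \ H^1_\loc(\R^d)\ \ \text{as}\ \ \tau\to\infty.
\end{equation}
We show that $W$ is then a subminimizer.

Let $\xi\in H^1_0(\Omega)$ be supported in a ball $B$, with $0\leq\xi\leq W$. Put $z:=W-\xi$. For positive integers $T$ and $n$, set
\[
z_j:=\max\{z,W_{jT/n}\},\qquad\xi_j:=z_j-z_{j+1}\geq0.
\]
Then $z_0=W$ and $\sum_{j<n}\xi_j\leq\xi$. Since $\xi_j\leq W_{jT/n}-W_{(j+1)T/n}$ and $W\in H^1_\loc$, we have $\|\xi_j\|_{L^2}\leq C/n$ for $j<n$, with $C$ independent of $j$ and $n$. On $\{\xi_j>0\}$ the function $z_j$ equals the subsolution $W_{jT/n}$. Therefore $\int\nabla z_j\cdot\nabla\xi_j\leq\int f(z_j)\xi_j$, and
\begin{align*}
E_1(z_{j+1};B)-E_1(z_j;B)&\geq\int\bigl(F(z_j)-F(z_j-\xi_j)-f(z_j)\xi_j\bigr)\\
&\geq-\int\bigl(\eps\xi_j+C_\eps\xi_j^2\bigr)
\end{align*}
for every $\eps>0$, by the uniform continuity of $f$ on $[0,1]$. Sum over $j<n$, let $n\to\infty$, and then let $\eps\to0$. This gives $E_1(\max\{z,W_T\};B)\geq E_1(W;B)$. Since $|\nabla\max\{z,W_T\}|^2\leq|\nabla z|^2+|\nabla W_T|^2$, letting $T\to\infty$ and using \eqref{Wzero} yields $E_1(z;B)\geq E_1(W;B)$.
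\end{proof}

The next proposition is the main step.

\begin{prop}\label{comparison}
Under the assumptions of Theorem~\ref{thm1}, let $0<a<1$ and let $w$ be an $E_a$-subminimizer. Then $w\leq U$ a.e.
\end{prop}

\begin{proof}
Put $h:=(w-U)^+\in\cH$ and $D:=F(U+h)-F(U)$, so that $0\leq h\leq1-U$. By \eqref{cacc}, the integrals of $|\nabla U|^2$ and $|\nabla h|^2$ over unit balls are uniformly bounded. Below, $c$ and $C$ denote positive constants that depend only on $d$, $f$ and $a$.

\medskip\noindent\emph{Step 1. A weighted exchange inequality.}
Let $\xi\in H^1(\R^d)$ have compact support, with $0\leq\xi\leq h$. Adding the inequalities for the competitors $U+\xi$ and $w-\xi$ gives
\begin{equation}\label{exchange}
\int\nabla\xi\cdot\nabla(h-\xi)\leq\int\Bigl(a\bigl[F(w)-F(w-\xi)\bigr]-\bigl[F(U+\xi)-F(U)\bigr]\Bigr).
\end{equation}
Fix $b:=(1+a)/2$ and $\mu:=b^{-1/2}>1$. Define $\chi=0$ on $[0,1]$, $\chi=1$ on $[\mu,\infty)$, and $\chi(s)=\sin^2\frac{\pi(s-1)}{2(\mu-1)}$ in between. Then $(\chi')^2\leq C\chi(1-\chi)$. For $\eps\geq0$, set
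\[
k:=(h-\eps)^+,\qquad P:=\int_0^kf(U+s+\eps)\,ds,\qquad Q:=\int_0^kf(U+s)\,ds.
\]
Let $\eta\geq0$ be a bounded $H^1$ function with compact support. For $\tau>0$ we use \eqref{exchange} with $\xi=\chi_\tau k$, where $\chi_\tau:=\chi(\eta/\tau)$. The integrand on the left is
\begin{align*}
&\chi_\tau(1-\chi_\tau)|\nabla k|^2+(1-2\chi_\tau)k\nabla k\cdot\nabla\chi_\tau-k^2|\nabla\chi_\tau|^2\\
&\qquad\geq\frac12\chi_\tau(1-\chi_\tau)|\nabla k|^2-\frac C{\tau^2}k^2|\nabla\eta|^2\mathbf 1_{\{\tau<\eta<\mu\tau\}}.
\end{align*}
The integrand on the right is at most $aP\mathbf 1_{\{\eta>\tau\}}-Q\mathbf 1_{\{\eta\geq\mu\tau\}}$. Multiplying by $2\tau$ and integrating over $\tau>0$, we obtain
\begin{equation}\label{weighted}
c\int\eta^2|\nabla k|^2+\int\eta^2(bQ-aP)\leq C\int k^2|\nabla\eta|^2.
\end{equation}
By cutting off at infinity, this extends to all bounded $\eta\geq0$ in $H^1(\R^d)$. For $\eps=0$ we have $P=Q=D$, and so
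\begin{equation}\label{weighted0}
\int\eta^2\bigl(|\nabla h|^2+D\bigr)\leq C\int h^2|\nabla\eta|^2.
\end{equation}

If $d\leq2$, there are cutoffs $\eta\to1$ with $\int|\nabla\eta|^2\to0$. If $d\geq3$ and $K$ is bounded, then $1-U$ is subharmonic outside a ball and tends to zero at infinity. In that case $h=O(|x|^{2-d})$, and the right side of \eqref{weighted0} tends to zero for standard cutoffs at radius $R\to\infty$. In both cases $D=0$, and hence $h=0$.

From now on we assume \eqref{H}. Let $\delta\in(0,1/12)$ and put $N:=\log\frac1{4\delta}>1$. Using \eqref{H} near $1$, and the continuity and positivity of $f$ elsewhere, we choose $\eps=\eps(\delta)\in(0,1/2)$ such that
\begin{equation}\label{shift}
af(t)\leq bf(s)\quad\text{whenever}\quad\delta\leq s\leq t\leq\min\{s+2\eps,1\}.
\end{equation}
For $L\geq1$, we call a positive Lipschitz function $\eta$ on $\R^d$ \emph{$L$-slow} if it decays exponentially and $|\nabla\eta|\leq\eta/L$. For such $\eta$, define the finite quantities
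\[
I:=\int\eta^2|\nabla h|^2,\qquad J:=\int_{\{U<2\delta\}}\eta^2\bigl(|\nabla h|^2+D\bigr).
\]
In Steps 2--4, $L$ is large in terms of $d,f,a,\delta,\eps$, and $\eta$ is any $L$-slow function.

\medskip\noindent\emph{Step 2. The low levels of $U$ carry little energy.}
Let $\xi\in C_c^\infty(\Omega)$ and $\vartheta:=(\frac34-U)^+$. Test $-\Delta U\geq0$ with $(U^{-1}-2)^+\xi^2$ and with $\vartheta\xi^2$. The Cauchy--Schwarz inequality gives
\[
\int_{\{U<1/2\}}\frac{|\nabla U|^2}{U^2}\xi^2\leq4\int_{\{U<1/2\}}|\nabla\xi|^2,\qquad\int|\nabla\vartheta|^2\xi^2\leq4\int\vartheta^2|\nabla\xi|^2.
\]
Combining these with \eqref{poincare} for $\vartheta\xi$, we get
\[
\int\vartheta^2\xi^2+\int_{\{U<1/2\}}\frac{|\nabla U|^2}{U^2}\xi^2\leq C\int\vartheta^2|\nabla\xi|^2.
\]
By density this holds for $\xi=\eta h$. The right side is then at most $CI+CL^{-2}\int\vartheta^2\eta^2h^2$, and the last term can be absorbed on the left. Thus
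\begin{equation}\label{hardy}
\int_{\Omega\cap\{U<1/2\}}\eta^2h^2\Bigl(1+\frac{|\nabla U|^2}{U^2}\Bigr)\leq CI.
\end{equation}
Let $\gamma$ be the Lipschitz function equal to $1$ on $[0,2\delta]$, to $N^{-1}\log\frac1{2s}$ on $[2\delta,\frac12]$, and to $0$ on $[\frac12,1]$. Apply \eqref{weighted0} with the weight $\eta\gamma(U)$. By \eqref{hardy}, for $L\geq N$,
\begin{equation}\label{low}
J\leq C(L^{-2}+N^{-2})I\leq CN^{-2}I.
\end{equation}

\medskip\noindent\emph{Step 3. The set $\{h>\eps\}$ carries little energy.}
By \eqref{shift}, $aP\leq bQ$ on $\{U\geq\delta\}$. Also $P\leq D$ everywhere. Hence \eqref{weighted} gives
\[
\int\eta^2|\nabla k|^2\leq CJ+CL^{-2}\int\eta^2k^2.
\]
Since $U<1-\eps$ on $\{k>0\}$, inequality \eqref{poincare} for $\eta k$ gives
\[
\int\eta^2k^2\leq C_\eps\int\eta^2|\nabla k|^2+C_\eps L^{-2}\int\eta^2k^2,
\]
with $C_\eps$ depending only on $f$ and $\eps$. For large $L$ it follows that
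\begin{equation}\label{high}
\int\eta^2|\nabla k|^2\leq CJ.
\end{equation}

\medskip\noindent\emph{Step 4. Subharmonicity at large scales.}
Replace $\xi$ by $t\xi$ in \eqref{exchange}, divide by $t$ and let $t\to0$. This gives
\[
\int\nabla h\cdot\nabla\xi\leq\int\bigl(af(w)-f(U)\bigr)\xi.
\]
After a cutoff, this is valid for every $\xi\geq0$ in $H^1\cap L^1$ that is bounded by a multiple of $h$. Define
\[
\theta(s):=\min\{s,(2\eps-s)^+\},\quad\Theta(s):=\int_0^s\theta,\quad\beta(s):=\min\{1,(s/\delta-1)^+\},
\]
and take $\xi=\eta^2\theta(h)\beta(U)$. Where $\xi>0$ we have $\delta<U<w<U+2\eps$, so the right side is nonpositive by \eqref{shift}. Using $|\beta'(s)|\leq2/s$ and \eqref{hardy}, we deduce that
\begin{align*}
\int\nabla h\cdot\nabla\bigl(\eta^2\theta(h)\bigr)&\leq\int\nabla h\cdot\nabla\bigl(\eta^2\theta(h)(1-\beta(U))\bigr)\\
&\leq C\int_{\Omega\cap\{U<2\delta\}}\eta^2|\nabla h|\Bigl(|\nabla h|+h+h\frac{|\nabla U|}U\Bigr)\leq C\sqrt{IJ}.
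\end{align*}
Since $\theta'=1$ on $(0,\eps)$ and $\theta'\geq-1$, the left side is at least
\[
I-2\int\eta^2|\nabla k|^2+\int\nabla\Theta(h)\cdot\nabla(\eta^2).
\]
By \eqref{low} and \eqref{high}, we obtain $\int\nabla\Theta(h)\cdot\nabla(\eta^2)\leq-(1-C/N)I$. Now fix $\delta$ so small that $N\geq C$. This fixes $\eps$ and then $L$, and we conclude that
\begin{equation}\label{subharm}
\int\nabla\Theta(h)\cdot\nabla(\eta^2)\leq0\quad\text{for every $L$-slow $\eta$.}
\end{equation}

\medskip\noindent\emph{Step 5. Conclusion.}
Let $\Gamma>0$ be the exponentially decaying fundamental solution of $1-\Delta$ in $\R^d$. For $R>0$, put $\rho_R:=\bigl(R^{-d}\Gamma(\cdot/R)\bigr)*e^{-|\cdot|/L}$. Then
\[
\rho_R-R^2\Delta\rho_R=e^{-|x|/L},\qquad|\nabla\rho_R|\leq\rho_R/L.
\]
So $\sqrt{\rho_R}$ is $L$-slow, and \eqref{subharm} gives
\[
\int\Theta(h)e^{-|x|/L}\,dx\leq\int\Theta(h)\rho_R\,dx=\int\Theta(h(Ry))\,R^d\rho_R(Ry)\,dy.
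\]
As $R\to\infty$, the functions $R^d\rho_R(R\,\cdot)$ converge in $L^1$ to a multiple of $\Gamma$. Choose the representative of $h$ with $h=0$ on $K$ and $0\leq h\leq1-U$ on $\Omega$. Each ray from the origin either stays in $K$ or eventually stays in $\Omega$. Hence $h(Ry)\to0$ for every $y$, by \eqref{limit}. The last integral therefore tends to zero. Since $\Theta>0$ on $(0,\infty)$, we get $h=0$ a.e.
\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $v$ be any positive bounded solution, and let $W\geq v$ be a subminimizer given by Lemma~\ref{envelope}. For $\kappa>1$, the function $w:=W(\cdot/\kappa)$ lies in $\cH$. If $\xi\in H^1(\R^d)$ has compact support and $0\leq\xi\leq w$, then $0\leq\xi(\kappa\,\cdot)\leq W$, so $\xi(\kappa\,\cdot)\in H^1_0(\Omega)$. A change of variables now shows that $w$ is an $E_{\kappa^{-2}}$-subminimizer. Proposition~\ref{comparison} yields
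\[
v(x/\kappa)\leq U(x)\quad\text{for}\ \ x\in\kappa\Omega,\ \ \kappa>1.
\]
Letting $\kappa\to1$ gives $v\leq U$, while the choice $v=U$ gives $x\cdot\nabla U\geq0$. If $v$ satisfies \eqref{limit}, then also $U\leq v$ by Lemma~\ref{existence}, and so $v=U$.
\end{proof}

\section{Uniqueness of the positive bounded solution}\label{sec3}

In this section $u$ is a positive bounded solution and $x_0\in\Omega$. By Theorem~\ref{thm1}, it is enough to prove that $u(tx_0)\to1$ as $t\to\infty$. Choose $r$ with $B_{3r}(x_0)\Subset\Omega$, and put
\[
B:=B_r(x_0),\qquad m(t):=\min_{t\overline B}u\quad(t\geq1).
\]

\begin{lem}\label{criterion}
There is $C_B>0$ with the following property. If $t_0^2F(s)>C_Bs^2$ for some $t_0\geq1$ and some $s\in(0,1)$ with $s\leq m(t_0)$, then $u(tx_0)\to1$.
\end{lem}

\begin{proof}
Choose a continuous function $g$ that vanishes outside $(0,s)$ and satisfies $0\leq g\leq f/2$ on $(0,s)$ and $\int_0^sg\geq F(s)/4$. Let $G(\sigma):=\int_0^\sigma g$, and let $\phi$ minimize $\int_{t_0B}(\frac12|\nabla\phi|^2-G(\phi))$ in $H^1_0(t_0B)$.

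Fix $\psi\in C_c^\infty(B)$ with $\psi=1$ on $B_{r/2}(x_0)$. The energy of $s\psi(\cdot/t_0)$ is at most $t_0^d(Cs^2t_0^{-2}-cF(s))$, where $c,C>0$ depend only on $B$. This is negative if $C_B=C/c$. Hence $\phi\not\equiv0$, and the maximum principle gives $0<\phi\leq s\leq u$ in $t_0B$. By Lemma~\ref{basic}(b), $u(\kappa\,\cdot)\geq\phi$ in $t_0B$ for all $\kappa\geq1$. For $0\leq\zeta\in C_c^\infty(t_0B)$,
\[
\int f(u(\kappa x))\zeta\,dx=-\kappa^{-2}\int u(\kappa x)\Delta\zeta\,dx\to0\quad\text{as}\ \ \kappa\to\infty.
\]
Since $f>0$ on $(0,1)$ and $\phi>0$, it follows that $u(\kappa\,\cdot)\to1$ locally in measure in $t_0B$, and hence pointwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
\emph{Case} (i). For $t\geq1$, the function $u(t\,\cdot)$ is positive and superharmonic in $B_{3r}(x_0)$, and it is at least $m(t)$ on $\overline B$. Comparison with a radial harmonic function in $B_{3r}(x_0)\setminus\overline B$ shows that it is at least $c_0m(t)$ on $B_{2r}(x_0)$, where $c_0=c_0(d)\in(0,1)$. Hence there is $\lambda_0>1$ such that $m(\lambda t)\geq c_0m(t)$ for $1\leq\lambda\leq\lambda_0$. Iterating, we find $c,\alpha>0$ with $m(t)\geq ct^{-\alpha}$ for all $t\geq1$.

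By (i), there are $s_j\to0$ with $F(s_j)/s_j^{2+2/\alpha}\to\infty$. For $t_j:=(c/s_j)^{1/\alpha}$ and large $j$ we have $s_j\leq m(t_j)$, and $t_j^2F(s_j)/s_j^2\to\infty$. So Lemma~\ref{criterion} applies.

\medskip\noindent\emph{Cases} (ii) \emph{and} (iii). Each component of $\Omega$ is exterior-star, and $u$ restricts to a solution there. We may thus assume that $\Omega$ is connected. By the strong maximum principle we may also assume that $u<1$. If $d=1$, then $u$ is positive and concave on a half-line, so $m(t)\geq m(1)$ and Lemma~\ref{criterion} applies. Let $d\geq2$. We claim that
\begin{equation}\label{mono}
u_t(x):=t^{(d-2)/2}u(tx)\ \ \text{is nondecreasing in $t\geq1$ for every $x\in\Omega$.}
\end{equation}

For $0<|x|\leq\lambda$, put $\ell:=\lambda/|x|$ and $u^\lambda(x):=\ell^{d-2}u(\ell^2x)$. If $x\in\Omega\cap B_\lambda(0)$, then $\ell^2x\in\Omega$. In both cases (ii) and (iii) we therefore have
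\begin{equation}\label{kelvin}
-\Delta u^\lambda=\ell^{d+2}f(u(\ell^2x))>f^+(u^\lambda)\quad\text{in}\ \ \Omega\cap B_\lambda(0).
\end{equation}
Let $z_\lambda:=(u-u^\lambda)^+$ for $0<|x|<\lambda$, and $z_\lambda:=0$ elsewhere. Then $0\leq z_\lambda\leq u$. Since $u^\lambda=u$ on $\partial B_\lambda(0)$, we have $\zeta^2z_\lambda\in H^1_0(\Omega\cap B_\lambda(0))$ for every Lipschitz $\zeta$ that vanishes near $0$. Let $\Lambda$ be the Lipschitz constant of $f^+$. Testing the inequality for $u-u^\lambda$ with $\zeta^2z_\lambda$ and using the Faber--Krahn inequality, we get
\[
c\,|\{z_\lambda>0\}|^{-2/d}\int\zeta^2z_\lambda^2\leq\int|\nabla(\zeta z_\lambda)|^2\leq\int|\nabla\zeta|^2+\Lambda\int\zeta^2z_\lambda^2
\]
whenever $z_\lambda\not\equiv0$. As $d\geq2$, we can let $\zeta\to1$ with $\int|\nabla\zeta|^2\to0$. Hence there is $\eps_0>0$, independent of $\lambda$, such that $|\{z_\lambda>0\}|\leq\eps_0$ implies $z_\lambda\equiv0$.

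The set of $\lambda>0$ with $z_\lambda\equiv0$ thus contains all small $\lambda$, and it is closed by continuity. If $\lambda$ belongs to it, then \eqref{kelvin} excludes interior contact, so $u<u^\lambda$ in $\Omega\cap B_\lambda(0)$. Consequently $|\{z_{\lambda'}>0\}|\to0$ as $\lambda'\to\lambda$, and the set is open. So $z_\lambda\equiv0$ for all $\lambda$. Taking $\lambda^2=t|x|^2$ gives $u\leq u_t$ for all $t>1$, which proves \eqref{mono}.

If $d=2$, then $m(t)\geq m(1)$ and Lemma~\ref{criterion} applies. Let $d\geq3$, and write
\[
p:=\frac{d+2}{d-2},\qquad\omega(s):=\frac{f(s)}{s^p},\qquad\omega_0:=\lim_{s\to0^+}\omega(s)\in(0,\infty].
\]
For $s=\sigma t^{-(d-2)/2}<1$, the monotonicity of $\omega$ gives
\[
t^2F(s)/s^2\geq\omega(s)\sigma^{p-1}/(p+1).
\]
The condition $s\leq m(t)$ means that $\sigma\leq\min_{\overline B}u_t$. So Lemma~\ref{criterion} applies with $\sigma=m(1)$ if $\omega_0=\infty$, and with a large fixed $\sigma$ if $\min_{\overline B}u_t\to\infty$.

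It remains to exclude the case in which $\omega_0<\infty$ and $\min_{\overline B}u_t$ is bounded. The $u_t$ are superharmonic, so by the mean value inequality they are then bounded in $L^1(B)$. Their increasing limit $\Psi$ is therefore superharmonic and locally integrable in $\Omega$. In particular $u(t\,\cdot)\to0$ a.e.\ in $\Omega$. Since $-\Delta u_t=\omega(u(t\,\cdot))u_t^p$, Fatou's lemma gives $-\Delta\Psi\geq\omega_0\Psi^p$. Thus $y:=\Psi-u\geq0$ satisfies
\[
-\Delta y\geq\omega_0\Psi^p-\omega(u)u^p>\omega_0(\Psi^p-u^p)\geq p\,\omega_0u^{p-1}y.
\]
It follows that $y>0$. Mollifying $y$ and testing with $\xi^2$ divided by the mollification, we obtain
\[
p\,\omega_0\int u^{p-1}\xi^2\leq\int|\nabla\xi|^2
\]
for $\xi\in C_c^\infty(\Omega)$, and then for $\xi\in H^1_0(\Omega)$.

Take $\xi=\eta u$ with $\eta=\zeta^{d/2}$ and $\zeta=(1-|x|/R)^+$. The equation for $u$ gives $\int|\nabla(\eta u)|^2\leq\omega_0\int\eta^2u^{p+1}+\int u^2|\nabla\eta|^2$. By H\"older's inequality,
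\[
(p-1)\omega_0\int\zeta^du^{p+1}\leq\frac C{R^2}\int_{B_R(0)}\zeta^{d-2}u^2\leq C\Bigl(\int\zeta^du^{p+1}\Bigr)^{(d-2)/d}.
\]
Letting $R\to\infty$ shows that $u\in L^{p+1}(\Omega)$. But \eqref{mono} gives $\int_{tB}u^{p+1}\geq\int_Bu^{p+1}>0$ for all $t\geq1$, while $tB$ leaves every bounded set. This contradiction finishes the proof.
\end{proof}

\section{Nonuniqueness for degenerate reactions}\label{sec4}

Lemma~\ref{existence} always provides a solution satisfying \eqref{limit}. To prove Theorem~\ref{thm3}, it is therefore enough to find a positive bounded solution that tends to zero at infinity. Let $\mathcal D(\Omega)$ now denote the completion of $C_c^\infty(\Omega)$ in the norm $\|\nabla v\|_2$, and let $2^*:=2d/(d-2)$. We extend $f^+$ by zero to $(-\infty,0)$. Then $f^+$ is continuous and $f^+(s)\leq C|s|^p$ on $\R$.

\begin{proof}[Proof of Theorem~\ref{thm3}(a)]
Let $X$ be the space of radial functions in $\mathcal D(\{|x|>1\})$. They are continuous and satisfy $|v(x)|\leq C\|\nabla v\|_2|x|^{-(d-2)/2}$. Put $\mathcal F(v):=\int\int_0^{v(x)}f^+(s)\,ds\,dx$. Since $p+1>2^*$, dominated convergence shows that $\mathcal F$ is $C^1$ on $X$ and weakly continuous on bounded sets. It attains a positive maximum on the unit ball at some $v$, and by truncation we may assume that $0\leq v\leq1$.

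The multiplier rule gives $f(v)=-\mu\Delta v$ with $\mu\geq0$. Since $v$ takes values in $(0,1)$ somewhere, $\mu>0$. Thus $v>0$, and $u(x):=v(\sqrt\mu\,x)$ is a solution in $\{|x|>\mu^{-1/2}\}$ that tends to zero at infinity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}(b)]
Write $r:=|x'|$ and let $A\geq1$. In $\Omega$ we have $r>1$ and $|x_d|<r/A$. The Poincar\'e inequality in the variable $x_d$ gives
\begin{equation}\label{hardy2}
\int\frac{v^2}{r^2}\leq\frac4{\pi^2A^2}\int|\partial_dv|^2\leq\frac12\int|\nabla v|^2,\qquad v\in\mathcal D(\Omega).
\end{equation}
Put $\alpha:=d+2/(p-1)$ and $\Psi:=r^{-\alpha}\cos(Ax_d/r)$. In $\Omega$ we have $\frac12r^{-\alpha}\leq\Psi\leq r^{-\alpha}$ and $\nabla\Psi\in L^2$. Moreover $-\partial_d^2\Psi=A^2\Psi/r^2$, and $|\Delta_{x'}\Psi|\leq C(d,\alpha)r^{-\alpha-2}$. We fix $A=A(d,p)$ so large that
\begin{equation}\label{barrier}
-\Delta\Psi\geq\Psi/r^2\quad\text{in}\ \ \Omega.
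\end{equation}

Let $X$ be the space of $v\in\mathcal D(\Omega)$ that are invariant under rotations of $x'$. Since $d\geq3$, a ball $B_1(x)$ has at least $c(1+r)$ disjoint rotated copies. Sobolev's inequality therefore gives
\begin{equation}\label{symmetry}
\int_{B_1(x)}|v|^{2^*}\leq\frac C{1+r}\|\nabla v\|_2^{2^*},\qquad v\in X.
\end{equation}

\medskip\noindent\emph{Step 1. A penalized problem.}
Fix a smooth nondecreasing function $f_0$ with $f_0=0$ on $(-\infty,1]$ and $0<f_0(s)\leq s-1$ for $s>1$. For a parameter $\theta\in(0,1)$, set
\[
g(x,s):=\min\bigl\{f^+(\theta s)/\theta,\ s^+/r^2\bigr\}.
\]
Let $F_0$ and $G(x,\cdot)$ be the primitives of $f_0$ and $g(x,\cdot)$ that vanish at $0$. On $X$, consider the $C^1$ functionals
\[
\mathcal F(v):=\int_\Omega F_0(v),\qquad\mathcal J(v):=\int_\Omega\Bigl(\frac12|\nabla v|^2-G(x,v)\Bigr).
\]
By \eqref{hardy2},
\[
\tfrac14\|\nabla v\|_2^2\leq\mathcal J(v)\leq\tfrac12\|\nabla v\|_2^2,\qquad\tfrac12\|\nabla v\|_2^2\leq\mathcal J'(v)v\leq\|\nabla v\|_2^2.
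\]
The functional $\mathcal J$ is weakly lower semicontinuous. Indeed, it is the sum of the positive quadratic form $\frac12\int(|\nabla v|^2-v^2/r^2)$ and the integral of the nonnegative function $v^2/(2r^2)-G(x,v)$, to which Fatou's lemma applies.

The functional $\mathcal F$ is weakly continuous on bounded sets. To see this, let $v$ range in a bounded subset of $X$. Then $y:=(v-1)^+$ is bounded in $H^1(\R^d)$, since $y^2\leq|v|^{2^*}$. If $|x'|\geq R$, then $|\{v>1\}\cap B_1(x)|\leq C/R$ by \eqref{symmetry}. The H\"older and Sobolev inequalities give
\[
\int_{B_1(x)}y^2\leq CR^{-2/d}\|y\|_{H^1(B_1(x))}^2.
\]
Summing over a cover of bounded overlap yields $\int_{\{r>R\}}F_0(v)\leq CR^{-2/d}$. On the bounded set $\Omega\cap\{r<R\}$ we use Rellich's theorem.

Fix $v_0\in X$ with $\mathcal F(v_0)>0$, and put $E:=\frac12\|\nabla v_0\|_2^2$. Then $\mathcal F$ attains its maximum over $\{\mathcal J\leq E\}$ at some $v\geq0$, and $\mathcal F(v)\geq\mathcal F(v_0)$. The multiplier rule gives $\mathcal F'(v)=\mu\mathcal J'(v)$ with $\mu\geq0$. Since $sf_0(s)\geq F_0(s)$, testing with $v$ shows that $4E\mu\geq\mathcal F(v_0)$. Averaging test functions over rotations, we obtain
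\[
-\Delta v=g(x,v)+\lambda f_0(v)\ \ \text{in}\ \ \Omega,\qquad0<\lambda:=\frac1\mu\leq\frac{4E}{\mathcal F(v_0)},\qquad\|\nabla v\|_2^2\leq4E.
\]
These bounds do not depend on $\theta$. Since $\Omega$ is connected, $v>0$ in $\Omega$.

\medskip\noindent\emph{Step 2. The penalization is inactive for small $\theta$.}
As in Lemma~\ref{basic}(a), the zero extension of $v$ satisfies $-\Delta v\leq(1+\lambda)v$ in $\R^d$. The local maximum estimate \cite[Theorem~8.17]{GT} and \eqref{symmetry} give
\[
v\leq M(1+r)^{-1/2^*},
\]
with $M\geq1$ independent of $\theta$. Put $R_0:=M^{2^*}$. For $r>R_0$ we have $v<1$, and therefore $-\Delta v\leq v/r^2$.

Let $C_1:=2MR_0^\alpha$. The function $z:=(v-C_1\Psi)^+\in\mathcal D(\Omega)$ vanishes for $r\leq R_0$. By \eqref{barrier} and \eqref{hardy2},
\[
\int|\nabla z|^2\leq\int\frac{z^2}{r^2}\leq\frac12\int|\nabla z|^2.
\]
So $z=0$, and $v\leq C_1r^{-\alpha}$ in $\Omega$. Since $\alpha(p-1)\geq2$, it follows that
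\[
\frac{f^+(\theta v)}\theta\leq C\theta^{p-1}v^p\leq C(\theta C_1)^{p-1}\frac v{r^2}\leq\frac v{r^2}
\]
for all small $\theta$. If in addition $M\theta<1$, then $g(x,v)=f(\theta v)/\theta$.

Choose a smooth function $\zeta:[0,\infty)\to[0,1]$ with $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,\infty)$, and define
\[
u:=\theta v,\qquad\varphi(s):=\lambda\theta f_0(s/\theta)\,\zeta\bigl(s/(M\theta)\bigr).
\]
Then $u\in\cH$ and $0<u\leq M\theta$ in $\Omega$. It solves $-\Delta u=f(u)+\varphi(u)$ and tends to zero at infinity. The function $\varphi$ is smooth, is supported in $[\theta,2M\theta]$, and satisfies $0\leq\varphi\leq2\lambda M\theta$. Taking $\theta$ small in terms of $\eps$ finishes the proof.
\end{proof}

\end{document}
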